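# Sharp regularity and the structure of branch points in the parabolic two-phase membrane problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\Delta u-\partial_tu=\lambda_+\chi_{\{u>0\}}-\lambda_-\chi_{\{u<0\}}$ in any dimension. We prove that near branch points the two free boundaries are graphs, $C^1$ in space, whenever $\lambda_\pm$ are Dini continuous. For Hölder coefficients their normals have modulus of continuity $1/|\log r|$, and this is optimal. At each branch point either the free boundaries are pointwise $C^{1,\alpha}$, or they open at an explicit logarithmic rate. Points of the second kind exist and can be stable under perturbation. Near them the branch set is a graph of codimension two.

## 1. Introduction

Write $z=(t,x)\in\mathbb R\times\mathbb R^n$, $\|z\|=\max(|t|^{1/2},|x|)$, $Q_r(z_0)=\{\|z-z_0\|<r\}$, $L=\Delta-\partial_t$ and $s^\pm=\max(\pm s,0)$. With $x=(x',x_n)$, let $Q'_r$ be the corresponding cylinder in the variables $\zeta=(t,x')$.

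We consider bounded weak solutions of
$$Lu=\lambda_+\chi_{\{u>0\}}-\lambda_-\chi_{\{u<0\}},\tag{1.1}$$
where
$$\Lambda^{-1}\le\lambda_\pm\le\Lambda,\qquad |\lambda_\pm(z)-\lambda_\pm(\bar z)|\le\omega(\|z-\bar z\|),\qquad\int_0^1\frac{\omega(s)}s\,ds<\infty,$$
and $\omega$ is concave and nondecreasing. Put $\Gamma_\pm=\partial\{\pm u>0\}$. A *branch point* is a point of $\Gamma_+\cap\Gamma_-\cap\{\nabla u=0\}$. For $a=(a_+,a_-)$ let
$$h_a(s)=\tfrac{a_+}2(s^+)^2-\tfrac{a_-}2(s^-)^2 .$$

### Known results

For Lipschitz coefficients, Shahgholian, Uraltseva and Weiss [1] proved that near approximate branch points $\Gamma_\pm$ are Lipschitz graphs that are $C^1$ in space. Their modulus for the normals comes from compactness and is not explicit. They also showed that differentiability in time can fail.

In the stationary case, $C^1$ regularity is due to Shahgholian and Weiss [2] in the plane and to [3] in all dimensions. An example in [3] shows that $C^{1,\mathrm{Dini}}$ regularity fails. For stationary solutions with Hölder coefficients, Lindgren, Shahgholian and Edquist [4] proved that the free boundaries are Reifenberg vanishing.

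Dini coefficients have been treated in the one-phase problem [5, 6]. Optimal $C^{1,\log}$ regularity was proved by Savin and Yu [7, 8] for a different problem, the elliptic system of ordered membranes.

### New results

Set
$$\Omega(r)=\frac1{\log(1/r)}+\int_0^{\sqrt r}\frac{\omega(s)}s\,ds .$$

**Theorem 1.** *Let $u$ solve (1.1) in $Q_1$. There are $\sigma,r_0,C>0$, depending only on $n,\Lambda,\omega$ and a bound for $|u|$, with the following property. Suppose that*
$$u(0)=0,\qquad|\nabla u(0)|\le\sigma,\qquad\{u>0\}\text{ and }\{u<0\}\text{ both meet }Q_\sigma.\tag{1.2}$$
*Then, after a rotation in space, there are functions $g_-\le g_+$ on $Q'_{r_0}$ with $|g_\pm|\le r_0/2$ such that*
$$\{u>0\}=\{x_n>g_+\},\qquad\{u<0\}=\{x_n<g_-\}\qquad\text{in }Q_{r_0}.$$
*Each $g=g_\pm$ is differentiable in $x'$. With $r=\|\bar\zeta-\zeta\|$, it satisfies*
$$\begin{aligned}|g(\bar\zeta)-g(\zeta)-\nabla'g(\zeta)\cdot(\bar x'-x')|&\le Cr\,\Omega(r),\\ |\nabla'g(\bar\zeta)-\nabla'g(\zeta)|&\le C\,\Omega(r).\end{aligned}\tag{1.3}$$

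We call a function $C^{1,\log}$ if it satisfies (1.3) with $1/\log(1/r)$ in place of $\Omega(r)$. Thus $g_\pm$ are $C^{1,\log}$ whenever $\omega(r)=O(|\log r|^{-2})$. This includes Hölder and Lipschitz coefficients.

**Theorem 2.** *Let $\omega(r)=Hr^\alpha$ with $0<\alpha<1$. Let $0$ be a branch point and put $a_\pm=\lambda_\pm(0)$. In suitable orthonormal spatial coordinates, exactly one of the following holds as $r=\|\zeta\|\to0$.*

**(P)** *$g_\pm(\zeta)=O(r^{1+\alpha})$ and $u(z)=h_a(x_n)+O(\|z\|^{2+\alpha})$.*

**(L)** *$n\ge2$ and*
$$g_\pm(\zeta)=\frac{\pm A_\pm x_1^+-A_0x_1^-}{\log(1/r)}+O\Big(\frac{r\log\log(1/r)}{\log^2(1/r)}\Big),$$
*where*
$$A_\pm=\pi\,\frac{a_\mp^2(a_++a_-)^2}{(a_+^2+a_-^2)^2},\qquad A_0=\frac{a_+A_+-a_-A_-}{a_++a_-}.$$

For example, if $a_+=a_-$, the leading term in (L) is $\pm\pi x_1^+/\log(1/r)$.

**Theorem 3.** *Assume the coefficients are Hölder continuous as in Theorem 2.*

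*(a) Suppose $0$ is of type (L), and write $x''=(x_2,\dots,x_{n-1})$. Near $0$, all branch points are of type (L), and the branch set is a $C^{1,\log}$ graph*
$$(x_1,x_n)=(\psi_1,\psi_n)(t,x'').$$
*For $x_1>\psi_1$ we have $g_+>g_-$. For $x_1<\psi_1$ we have $g_+=g_-$, and $\nabla u\ne0$ on the common graph.*

*(b) Let $n\ge2$ and $a_\pm>0$. There are $\epsilon>0$ and a stationary solution $u_*$ in $Q_2$ with coefficients $a_\pm$ such that every solution in $Q_2$ with $|u-u_*|\le\epsilon$, $|\lambda_\pm-a_\pm|\le\epsilon$ and $H\le\epsilon$ has a branch point of type (L).*

By (L) and Theorem 3(b), the modulus $1/\log(1/r)$ cannot be replaced by $o(1/\log(1/r))$ for either graph, for any constant coefficients and any $n\geq2$.

To my knowledge, all three theorems are new even for stationary solutions. For Lipschitz coefficients, the Lipschitz bound in time from [1] holds in addition to (1.3). It is already optimal, and we do not reprove it.

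The Dini condition cannot be replaced by continuity. In planar polar coordinates let $\psi=r\sin(\theta-\log\log(1/r))$. Near $0$, the function $u=\frac12\psi|\psi|$ solves (1.1) with $\lambda_\pm=\frac12\Delta(\psi^2)$. Here
$$|\lambda_\pm-1|+r|\nabla\lambda_\pm|\le C/\log(1/r),$$
so the coefficients have modulus $C/\log(1/r)$. The free boundary spirals infinitely often around the branch point $0$.

### Method

Following an idea of Savin and Yu [7], we approximate $u$ by two tilted half-space profiles, joined through one-dimensional solutions, and show that the angle between them decreases quadratically. The barrier in Lemma 3.1 is also related to their comparison lemmas.

We add an explicit second-order corrector, which gives the exact evolution law of the angle. A single Lyapunov sequence then controls the iteration at every free boundary point. Lemma 2.1 uses the idea of following a quadratic projection of $u$ across scales, as in [9, 10].

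Besides standard linear theory, we use only the following result.

**Theorem A** ([1, Lemma 9.1], arXiv numbering). *Let $v$ be a bounded solution in $Q_1$ with constant coefficients $a_\pm>0$ and a branch point at $0$. For each $\epsilon>0$ and all sufficiently small $r$, there is a unit vector $\nu$ with $|v-h_a(\nu\cdot x)|\le\epsilon r^2$ in $Q_r$.*

## 2. Initial flatness

Write $u_r(t,x)=r^{-2}u(r^2t,rx)$. Solutions lie in $W^{2,1}_{p,\rm loc}$ for all $p<\infty$. A bounded sequence of solutions with uniformly convergent coefficients has a subsequence that converges locally uniformly, together with its spatial gradients. The limit $u$ is a solution, since $Lu=0$ a.e. on $\{u=0\}$.

We also have the usual nondegeneracy:
$$\sup_{Q_r(z_0)}(\pm u)\ge\frac{r^2}{(2n+1)\Lambda}\qquad\text{if }z_0\in\overline{\{\pm u>0\}}.\tag{2.1}$$
If $\pm u(z_0)>0$, this follows from the maximum principle in $\{\pm u>0,\ t<t_0\}\cap Q_r(z_0)$, applied to
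$$\pm u-\frac{|x-x_0|^2+t_0-t}{(2n+1)\Lambda}.$$
The general case follows by approximation.

**Lemma 2.1.** *If $u$ solves (1.1) in $Q_1$ and $u(0)=|\nabla u(0)|=0$, then $u(z)=O(\|z\|^2)$.*

*Proof.* Let $v$ be $u$ times a cutoff equal to $1$ on $Q_{1/2}$. Then $f=Lv$ is bounded, so $D^2v$ and $\partial_tv$ belong to parabolic BMO.

For a symmetric matrix $A$ put $P_A=\frac12Ax\cdot x+t\operatorname{tr}A$. Let $M_r$ be the mean of $D^2v$ over $Q_r$. Then $|M_{2r}-M_r|\le C$, and the mean of $\partial_tv$ differs from $\operatorname{tr}M_r$ by at most $\sup|f|$. Since $v$ and $\nabla v$ vanish at $0$, the John–Nirenberg and Sobolev–Poincaré inequalities give $|v-P_{M_r}|\le Cr^2$ in $Q_r$. Applying this at the radii $2^jr$ gives
$$|v-P_{M_r}|\le Cr^2(1+\|z\|/r)^3\quad\text{in }\mathbb R^{n+1}.\tag{2.2}$$

Let $G_s$ be the heat kernel and set $A(s)=\int v(-s,x)D^2G_s(x)\,dx$. By (2.2), $|A(r^2)-M_r|\le C$. Hence (2.2) also holds with $A(r^2)$ in place of $M_r$. We have
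$$A'(s)=\int f(-s,x)D^2G_s\,dx,\qquad A:D^2G_s=\frac{P_A(-s,x)}{2s^2}\,G_s,$$
and therefore
$$\frac d{ds}|A|^2=\frac1{s^2}\int(fP_{A})(-s,x)\,G_s\,dx .$$

In $Q_{1/2}$ the equation gives $fv\ge|v|/\Lambda$, so $fP_A\ge|P_A|/\Lambda-C|v-P_A|$. Moreover $\int|P_A(-s,\cdot)|G_s\ge cs|A|$, while the region $|x|\ge1/2$ contributes only $o(s)|A|$. For some $s_0>0$ we obtain
$$\frac d{ds}|A|^2\ge\frac{c|A|-C}{s}\qquad(0<s\le s_0).$$
Thus $|A(s)|\le\max(C/c,|A(s_0)|)$ for $s\le s_0$, and (2.2) finishes the proof. ∎

**Lemma 2.2.** *Given $\epsilon\in(0,1/4)$, there is $\sigma>0$, depending only on $\epsilon$ and the data in Theorem 1, such that (1.2) implies*
$$\sup_{Q_{2R}}|u-h_{\lambda(0)}(\nu\cdot x)|<\epsilon R^2\tag{2.3}$$
*for some $R\in[\sigma,\epsilon]$ and some unit vector $\nu$.*

*Proof.* Otherwise take counterexamples with $\sigma_j\to0$. A subsequence converges, along with its coefficients, to a solution $u$. By (2.1), $0$ is a branch point of $u$.

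By Lemma 2.1 and (2.1), some sequence $u_{r_i}$ with $r_i\to0$ converges to a solution with constant coefficients $\lambda_\pm(0)$ and a branch point at $0$. Theorem A, applied to this limit, shows that $u$ satisfies (2.3) for some $R\in(0,\epsilon)$. The counterexamples then satisfy (2.3) with this $R$ for large $j$, a contradiction. ∎

## 3. Model functions

Fix $\alpha\in(0,1)$; for Theorem 1 take $\alpha=1/2$. From now on, unless stated otherwise, constants are *universal*: they depend only on $n,\Lambda,\alpha$. Constants $C_n$ depend only on $n$.

For a pair $s=(s_+,s_-)$, write $|s|=\max|s_\pm|$ and $s+\tau=(s_++\tau,s_-+\tau)$. For $a_\pm\in[(2\Lambda)^{-1},2\Lambda]$ put
$$\mu=\frac{a_+a_-}{a_++a_-},\qquad\bar s=\frac{a_+s_++a_-s_-}{a_++a_-},$$
and define
$$F(s)=F_a(s)=\begin{cases}\frac{a_+}2\big((s_+)^+\big)^2-\frac{a_-}2\big((s_-)^-\big)^2,&s_+\le s_-,\\[2pt] h_a(\bar s)+\mu(s_+-s_-)\bar s,&s_+\ge s_-.\end{cases}$$
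The two formulas and their gradients agree on the diagonal, where
$$F(\tau,\tau)=h_a(\tau),\qquad\nabla F(\tau,\tau)=(a_+\tau^+,a_-\tau^-).\tag{3.1}$$
So $F$ is $C^{1,1}$ and homogeneous of degree two.

Set $m_+(s)=\min(s_+,\bar s)$ and $m_-(s)=\max(s_-,\bar s)$. Then $\{\pm F>0\}=\{\pm m_\pm>0\}$, and on this set
$$\pm F=\frac{a_\pm}2s_\pm^2-\frac{\mu^2}{2a_\pm}\big((s_+-s_-)^+\big)^2.\tag{3.2}$$
Let $DF=\partial_{s_+}F+\partial_{s_-}F$. The definition gives
$$DF\ge0,\qquad DF\ge c|s|\ \text{ if }s_+\ge s_-,\qquad|\partial_aF|\le C|s|\,DF.\tag{3.3}$$

A *frame* is a pair $\ell=(\ell_+,\ell_-)$ of affine functions $\ell_\pm(x)=\nu_\pm\cdot x+\gamma_\pm$ with $|\nu_\pm|=1$ and $|\nu_+-\nu_-|\le1$. We always write
$$b=\nu_+-\nu_-,\qquad\beta=|b|,\qquad e=b/\beta,\qquad\bar\nu=\frac{\nu_++\nu_-}{|\nu_++\nu_-|}.$$
If $\beta=0$, then $e$ is any unit vector. Note that $b\perp\bar\nu$.

By (3.2), the function $U=F(\ell)$ satisfies
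$$\Delta U=\pm\Big(a_\pm-\frac{\mu^2\beta^2}{a_\pm}\chi_{\{\ell_+>\ell_-\}}\Big)\quad\text{a.e. in }\{\pm U>0\}.\tag{3.4}$$
In particular $|\Delta U-f_a(U)|\le C\beta^2$ a.e., where $f_a(s)=a_+\chi_{\{s>0\}}-a_-\chi_{\{s<0\}}$.

**Lemma 3.1.** *Let $u$ solve (1.1) in $Q_1$, let $a_\pm\in[\Lambda^{-1},\Lambda]$, and let $\ell$ be a frame with $|\gamma|\le5$. Suppose that $|u-F(\ell)|$, $|\lambda_\pm-a_\pm|$ and $\beta^2$ are at most $E$ in $Q_1$, where $E>0$ is below a small universal constant. Then*
$$F(\ell-CE)\le u\le F(\ell+CE)\quad\text{in }Q_{3/4}.\tag{3.5}$$
*Moreover:*

*(i) $|u-F(\ell)|\le CE(|\ell|+E)$ in $Q_{3/4}$.*

*(ii) In $Q_{3/4}$, we have $\pm u>0$ where $\pm m_\pm(\ell)>CE$, and $\pm u\le0$ where $\pm m_\pm(\ell)<-CE$. In particular $|m_\pm(\ell)|\le CE$ on $\Gamma_\pm\cap Q_{3/4}$.*

*(iii) Let $z\in Q_{1/2}$. If $z$ is a branch point, or if $\nabla u(z)=0$ and $\ell_+(x)\ge\ell_-(x)$, then $|\ell(x)|\le CE$.*

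*Proof.* Let $\tilde a=(a_+-ME,\,a_-+ME)$ and $V=F_{\tilde a}(\ell+M'E)$, where $M$ and then $M'$ are large universal constants. By (3.3), $F$ is nondecreasing along the segment from $(a,\ell)$ to $(\tilde a,\ell+M'E)$, and along the segment from there to $(a,\ell+2M'E)$. Hence
$$F_a(\ell)\le V\le F_a(\ell+2M'E).$$

Where $u>V$, either $u>0$ or $V<0$. In both cases $f_a(u)-f_{\tilde a}(V)\ge ME$. So $L(u-V)\ge(M-C)E$ a.e. in $\{u>V\}$.

Given $z_0\in Q_{3/4}$, consider
$$w=u-V-16E(|x-x_0|^2+t_0-t)\quad\text{in }Q_{1/4}(z_0)\cap\{t<t_0\}.$$
It is nonpositive on the parabolic boundary. For large $M$, it satisfies $Lw\ge0$ in $\{w>0\}$. Thus $w\le0$, and $u(z_0)\le V(z_0)$. The lower bound is symmetric. This proves (3.5), which implies (i) and (ii).

For (iii), first suppose $\ell_+(x)\le\ell_-(x)$ at a branch point. Then $m_\pm(\ell(x))=\ell_\pm(x)$, and (ii) applies.

Now suppose $\ell_+(x)\ge\ell_-(x)$, $\nabla u(z)=0$ and $S:=|\ell(x)|\ge E$. Let $r=\sqrt{SE}\le\min(S,1/4)$ and $U=F(\ell)$. In $Q_r(z)$ we have $|u-U|\le CES$ and $|L(u-U)|\le C$. The interior gradient estimate gives $|\nabla U(x)|\le C\sqrt{SE}$. On the other hand, (3.3) gives $|\nabla U(x)|\ge cS-C\beta S\ge cS/2$. Hence $S\le CE$. ∎

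### The corrector

For $w=X+iY$ with $Y\ge0$ and $\arg w\in[0,\pi]$, let
$$\Phi(X,Y)=\tfrac12Y^2-\tfrac12(X^-)^2+\tfrac1{2\pi}\operatorname{Im}(w^2\log w).$$
This function is locally Lipschitz on the closed half-plane, and
$$\Delta\Phi=\chi_{\{X>0\}},\qquad\Phi(X,0)=0,\qquad\rho^{-2}\Phi(\rho X,\rho Y)=\Phi(X,Y)+\frac{\log\rho}\pi XY.\tag{3.6}$$
For a frame $\ell$ define
$$W_\ell(x)=\mu^2\beta^2\Big[\frac1{a_+}\Phi\big(e\cdot x,(\bar\nu\cdot x)^+\big)-\frac1{a_-}\Phi\big(e\cdot x,(\bar\nu\cdot x)^-\big)\Big].$$
For $|x|\le1$ and any two frames $\ell,\ell'$,
$$|W_\ell|\le C\beta^2|\bar\nu\cdot x|,\qquad|W_\ell-W_{\ell'}|\le C(\beta+\beta')\max_\pm|\nu_\pm-\nu'_\pm|.\tag{3.7}$$
The second bound uses $\min(\beta,\beta')|e-e'|\le2|b-b'|$. Finally, put
$$\kappa_\pm=\frac{\mu^2}{\pi a_\pm^2},\qquad\kappa=\kappa_++\kappa_-.$$
The constants in Theorem 2 are $A_\pm=\kappa_\pm/\kappa^2$.

## 4. Improvement of flatness

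We use the following barrier estimate on cylinders contained in $Q_1$. Suppose $|Lw|\le f(e\cdot x)$, with $e$ a unit vector and $f$ bounded. Then
$$\sup|w|\le\sup_{\partial_{\rm par}}|w|+\int_{-1}^1f.\tag{4.1}$$
To see this, compare $w$ with $\psi(e\cdot x)$, where $-\psi''=f$ and $\psi(\pm1)=0$.

**Lemma 4.1.** *Let $0<\eta\le\rho\le1/16$. Let $v$ be continuous on $\overline{Q_{1/2}}\cap\{x_n\ge0\}$, with $|v|\le\varepsilon$. Suppose that $|v|\le\xi$ for $x_n\le\eta$, and that $|Lv|\le f(e\cdot x)$ for $x_n>\eta$, where $\int_{-1}^1f\le\xi$. Then there is an affine function $q(x')$, with coefficients bounded by $C_n\varepsilon$, such that*
$$|v-x_nq(x')|\le C_n(\rho^3\varepsilon+\eta\varepsilon+\xi)\quad\text{in }Q_\rho\cap\{x_n\ge0\}.$$

*Proof.* Let $v_0$ be caloric in $Q_{1/2}\cap\{x_n>\eta\}$ with parabolic boundary values $\operatorname{sgn}(v)(|v|-\xi)^+$. Then $|v_0|\le\varepsilon$ and $v_0=0$ on $\{x_n=\eta\}$. By (4.1), $|v-v_0|\le2\xi$.

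Reflect $v_0$ oddly across $\{x_n=\eta\}$. Its Taylor polynomial of parabolic degree two at $(0,\eta e_n)$ has the form $(x_n-\eta)q(x')$. Interior estimates bound the coefficients by $C_n\varepsilon$ and the remainder by $C_n\rho^3\varepsilon$. This proves the claim for $x_n>\eta$. For $x_n\le\eta$ it follows from $|v|\le\xi$. ∎

Fix $\rho\le1/16$ such that $C_n\rho\le\rho^\alpha/4$ for the dimensional constants of this section. Put $T=\log(1/\rho)$.

In the next two statements, $u$ solves (1.1) in $Q_1$, $a_\pm\in[\Lambda^{-1},\Lambda]$, $|\lambda_\pm-a_\pm|\le\omega_*$ in $Q_1$, and $\varepsilon>0$.

**Proposition 4.2.** *There are universal constants $C_1,\eta_0>0$ with the following property. Suppose that*
$$|u-F(\ell)-W_\ell|\le\varepsilon\ \text{ in }Q_1,\qquad\varepsilon,\ \omega_*,\ \beta,\ |\gamma|\le\eta_0 .$$
*Put*
$$E=\varepsilon+\omega_*+\beta^2,\qquad\varepsilon'=\tfrac12\rho^\alpha\varepsilon+C_1(\omega_*+\beta^3+\beta|\gamma|).\tag{4.2}$$
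*Then there is a frame $\ell'$ such that $|u_\rho-F(\ell')-W_{\ell'}|\le\varepsilon'$ in $Q_1$, and*
$$|\rho\gamma'-\gamma|\le C\varepsilon,\qquad|\nu'_\pm-\nu_\pm|\le CE,\qquad|\nu_\pm'-\nu_\pm\pm\kappa_\pm T\beta b|\le C\varepsilon'.\tag{4.3}$$
*One may decrease $\eta_0$ without changing the other constants.*

*Proof.* Rotate so that $\bar\nu=e_n$. Lemma 3.1 applies with $CE$ in place of $E$. Put
$$\eta=C(|\gamma|+\beta+E),\qquad\xi=\eta E+\omega_*+\beta|\gamma|,$$
with $C$ large. For small $\eta_0$ we have $\eta\le\rho$. In $Q_{3/4}\cap\{|x_n|>\eta\}$, both $u$ and $F(\ell)$ have the sign of $x_n$.

Let $v=u-F(\ell)-W_\ell$. For $|x_n|\le\eta$, Lemma 3.1(i) and (3.7) give $|v|\le C\eta E$. For $|x_n|>\eta$, (3.4) and (3.6) give
$$|Lv|\le\omega_*+C\beta^2\chi_{\{\beta|e\cdot x|\le2|\gamma|\}}.$$
The right side is a function of $e\cdot x$ whose integral over $(-1,1)$ is at most $C\xi$.

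Apply Lemma 4.1 on both sides of $\{x_n=0\}$. We obtain affine functions $q_\pm(x')$, with coefficients $O(\varepsilon)$, such that
$$|v-a_+x_n^+q_+-a_-x_n^-q_-|\le C_n\rho^3\varepsilon+C\xi\quad\text{in }Q_\rho .$$
Define
$$\hat\ell_\pm=\nu_\pm\cdot x+\gamma_\pm/\rho,\qquad d_\pm=\rho^{-1}q_\pm(\rho x')\mp\kappa_\pm T\beta\,b\cdot x .$$
Rescaling and using (3.6), we find
$$|u_\rho-F(\hat\ell)-W_\ell-a_+x_n^+d_+-a_-x_n^-d_-|\le C_n\rho\varepsilon+C\xi\quad\text{in }Q_1.$$

The affine functions $d_\pm$ have coefficients $O(E)$, and $\nabla d_\pm\perp e_n$. Since $|\nu_\pm-e_n|\le\beta$, we have $|\nu_\pm+\nabla d_\pm|=1+O(\eta E)$. Define $\ell'$ by
$$\nu'_\pm=\frac{\nu_\pm+\nabla d_\pm}{|\nu_\pm+\nabla d_\pm|},\qquad\gamma'_\pm=\frac{\gamma_\pm+q_\pm(0)}\rho .$$
In $Q_1$ we then have $\ell'_\pm=\hat\ell_\pm+d_\pm+O(\eta E)$ and $\hat\ell_\pm=x_n+O(\eta)$. By (3.1) and the $C^{1,1}$ bound for $F$,
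$$F(\ell')=F(\hat\ell)+a_+x_n^+d_++a_-x_n^-d_-+O(\eta E).$$
By (3.7), $W_{\ell'}=W_\ell+O(\eta E)$. The new error is therefore at most $\frac14\rho^\alpha\varepsilon+C\xi$.

Finally,
$$\xi\le C\eta_0\varepsilon+C(\omega_*+\beta^3+\beta|\gamma|).$$
So the new error is at most $\varepsilon'$ when $C_1$ is large and $\eta_0$ is small. The estimates (4.3) follow from the definition of $\ell'$. ∎

The next lemma covers the scales at which the two phases have separated or the gradient is large. For $q\in\mathbb R^n\setminus\{0\}$, put $V_q(x)=q\cdot x+h_a(q\cdot x/|q|)$.

**Lemma 4.3.** *Let $0\in\Gamma_+$, and let $\varepsilon,\omega_*$ be below a small universal constant.*

*(a) Suppose $|u-\frac{a_+}2(l^+)^2|\le\varepsilon$ in $Q_1$, where $l=N\cdot x+\gamma$, $|N|=1$ and $|\gamma|\le1$. In $Q_{3/4}$, we have $u>0$ where $N\cdot x>C(\varepsilon+\omega_*)$, and $u=0$ where $N\cdot x<-C(\varepsilon+\omega_*)$. Moreover $u_\rho$ satisfies the same approximation, with error $\varepsilon/2+C\omega_*$ and a direction $N'$ with $|N'-N|\le C\varepsilon$.*

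*(b) There is a universal $P\ge1$ with the following property. Suppose $|u-V_q|\le\varepsilon|q|$ in $Q_1$, where $|q|\ge P$, and put $N=q/|q|$. Then $u$ has the sign of $N\cdot x$ where $|N\cdot x|>\varepsilon$. Moreover*
$$|u_\rho-V_{q'}|\le(\varepsilon/2+\omega_*)|q'|\quad\text{in }Q_1$$
*for some $q'$ with $|q'|\ge P$ and $\big|q'/|q'|-N\big|\le C\varepsilon$.*

*Proof.* Rotate so that $N=e_n$.

(a) Put $E=\varepsilon+\omega_*$. Lemma 3.1 for the frame $(l,l+4)$ gives
$$\tfrac{a_+}2\big((l-CE)^+\big)^2\le u\le\tfrac{a_+}2\big((l+CE)^+\big)^2\quad\text{in }Q_{3/4}.$$
Hence $|\gamma|\le CE$, and the first assertion follows.

Let $v=u-\frac{a_+}2(l^+)^2$ and $\eta=CE$. Then $|v|\le CE^2$ for $x_n\le\eta$, and $|Lv|\le\omega_*$ for $x_n>\eta$. Lemma 4.1 gives an affine $q(x')$, with coefficients $O(\varepsilon)$, such that
$$|v-a_+x_n^+q|\le C_n\rho^3\varepsilon+C(\omega_*+E^2)\quad\text{in }Q_\rho .$$
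Let $l'$ be $x_n+(\gamma+q(\rho x'))/\rho$ divided by the length of its gradient, which is $1+O(\varepsilon^2)$. Then in $Q_1$,
$$|u_\rho-\tfrac{a_+}2(l'^+)^2|\le C_n\rho\varepsilon+C(\omega_*+E^2)\le\varepsilon/2+C\omega_*.$$

(b) The sign assertion holds because $V_q$ has the sign of $x_n$ and $|V_q|\ge|q||x_n|$. It implies that $w=u-V_q$ satisfies $|Lw|\le\omega_*+C\chi_{\{|x_n|\le\varepsilon\}}$.

By (4.1), $w$ is within $C(\omega_*+\varepsilon)$ of its caloric replacement in $Q_{1/2}$. Since $w(0)=0$, there is a vector $p$ with $|p|\le C_n\varepsilon|q|$ and
$$|w-p\cdot x|\le C_n\rho^2\varepsilon|q|+C(\omega_*+\varepsilon)\quad\text{in }Q_\rho.$$
Also $|V_{q+p}-V_q-p\cdot x|\le C\varepsilon$. Take $q'=(q+p)/\rho$, so that $|q'|\ge|q|/(2\rho)$. Then
$$|u_\rho-V_{q'}|\le\big(2C_n\rho\varepsilon+C(\omega_*+\varepsilon)/P\big)|q'| .$$
Since $2C_n\rho<1/2$, it suffices to take $P$ large. ∎

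## 5. The iteration and the proof of Theorem 1

Fix $z_0$ and $R\le1$ such that $u$ is a solution in $Q_R(z_0)$. Put
$$a_\pm=\lambda_\pm(z_0),\quad r_k=R\rho^k,\quad\omega_k=\omega(r_k),\quad u^k(t,x)=r_k^{-2}u(t_0+r_k^2t,\,x_0+r_kx).$$
We call $(R,\ell^0,\varepsilon_0)$, with $\varepsilon_0>0$, an *admissible start* at $z_0$ if
$$|u^0-F(\ell^0)-W_{\ell^0}|\le\varepsilon_0\ \text{ in }Q_1,\qquad\varepsilon_0+\beta_0+|\gamma^0|+\sum_{k\ge0}\omega_k<\delta .$$
The universal constant $\delta$ is chosen after $\eta_0$ and is much smaller.

### 5.1. A Lyapunov sequence

Starting from admissible data, apply Proposition 4.2 repeatedly with $\omega_*=\omega_k$. This produces frames $\ell^k$, errors $\varepsilon_k$ and numbers $E_k=\varepsilon_k+\omega_k+\beta_k^2$. We stop at the first index $K$ for which $\sum_{j\le K}|\gamma^j|>\eta_0$. If there is none, set $K=\infty$.

We check that the other smallness hypotheses persist. By (4.3),
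$$\beta_{k+1}\le\beta_k-\kappa T\beta_k^2+C_2\varepsilon_{k+1}.$$
Let $y_k=\beta_k+(C_2+2)\varepsilon_k$. Insert (4.2), and take $\eta_0$ small enough to absorb the cubic term. This gives
$$y_{k+1}\le(1+C_3|\gamma^k|)\,y_k-cE_k+C\omega_k .$$
Set
$$Y_k=y_k\prod_{j<k}(1+C_3|\gamma^j|)^{-1}.$$
For small $\eta_0$ and $k\le K$, we have $y_k/2\le Y_k\le y_k$. Thus
$$Y_{k+1}\le Y_k-cE_k+C\omega_k\qquad(k<K).\tag{5.1}$$
By induction $y_k\le C\delta<\eta_0$, so the construction continues up to $K$. Also $\sum_{k<K}E_k\le C\delta$.

Suppose $K<\infty$. Sum the inequalities $|\gamma^j|\le\rho|\gamma^{j+1}|+C\varepsilon_j$ over $j<K$. This gives $|\gamma^K|\ge(1-\rho)\eta_0-C\delta$. We also have $\rho|\gamma^K|\le\eta_0+C\delta$. Taking $\eta_0\le\rho/2$, we conclude that
$$\eta_0/2\le|\gamma^K|\le1.\tag{5.2}$$

### 5.2. Flatness at every scale

Define
$$\Theta_k=\min\Big(\delta,\ \frac1{k+1}+\sum_{j\ge k/2}\omega_j\Big).$$

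**Proposition 5.1.** *Suppose $z_0\in\Gamma_+$ has an admissible start. There is a unit vector $\nu(z_0)$ with $|\nu(z_0)-\nu_+^0|\le C\delta$ such that, for every $k$, in $Q_{1/2}$,*
$$u^k>0\ \text{ where }\nu(z_0)\cdot x>C\Theta_k,\qquad u^k\le0\ \text{ where }\nu(z_0)\cdot x<-C\Theta_k.\tag{5.3}$$

*Proof.* We construct, for all $k\ge0$, unit vectors $N_k$ and numbers $Y_k,D_k\ge0$ such that
$$Y_{k+1}\le Y_k-cD_k+C_4\omega_k,\qquad D_k\ge cY_k^2,\qquad|N_{k+1}-N_k|\le CD_k,\tag{5.4}$$
and such that (5.3) holds with $N_k$ and $Y_k+\omega_k$ in place of $\nu(z_0)$ and $\Theta_k$.

*Up to the stopping index.* For $k\le K$ take $N_k=\nu_+^k$ and $Y_k$ as above. For $k<K$ take $D_k=E_k$. Then (5.4) follows from (5.1) and (4.3). Since $z_0\in\Gamma_+$, Lemma 3.1(ii) gives $|m_+(\gamma^k)|\le CE_k$. Hence
$$m_+(\ell^k)=N_k\cdot x+O(\beta_k+E_k),$$
and Lemma 3.1(ii) gives the required flatness.

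*After the stopping index.* Suppose $K<\infty$. For $k\ge K$ set
$$Y_{k+1}=Y_k/2+\omega_k,\qquad D_k=Y_k+\omega_k .$$
Then $Y_k\le C\delta$, and the first two inequalities in (5.4) hold.

Let $d=\gamma^K_+-\gamma^K_-$. The number $m_+(\gamma^K)=O(\delta)$ lies between $\gamma_+^K$ and $\gamma_-^K$. So (5.2) gives $|d|\ge\eta_0/4$.

Replace $\ell_\pm^K$ by $N_K\cdot x+\gamma_\pm^K-m_+(\gamma^K)$. This shows that in $Q_1$ the function $u^K$ is within $C(Y_K+\omega_K)$ of
$$\begin{cases}\frac{a_+}2\big((N_K\cdot x)^+\big)^2-\frac{a_-}2\big((N_K\cdot x+|d|)^-\big)^2,&d<0,\\[2pt] V_{\mu dN_K},&d>0.\end{cases}$$

Choose a universal integer $J\ge1$ such that $\rho^{-J}\eta_0/4\ge\max(1,P/\mu)$. Then $u^{K+J}$ satisfies the hypothesis of Lemma 4.3(a) or (b), with direction $N_K$ and error $C(Y_K+\omega_K)\le CY_{K+J}$.

For $K\le k\le K+J$ put $N_k=N_K$. The required flatness at these finitely many scales follows from that at scale $K$. For larger $k$, iterate Lemma 4.3 to define $N_k$. By induction the error at step $k$ is at most $CY_k$. The lemma then gives both the flatness and the last inequality in (5.4).

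*Decay.* Summing (5.4) gives
$$Y_k\le C\delta,\qquad\sum_{j\ge k}D_j\le C\Big(Y_k+\sum_{j\ge k}\omega_j\Big).$$
For $k\ge2$ let $m=\lceil k/2\rceil$, and put $Z_j=Y_j-C_4\sum_{i=m}^{j-1}\omega_i$ for $m\le j\le k$. Then $Z_{j+1}\le Z_j-cY_j^2$.

If $Z_k>0$, then $0<Z_j\le Y_j$ throughout this range, and so $1/Z_{j+1}\ge1/Z_j+c$. In every case, therefore, $Z_k\le C/k$. It follows that
$$Y_k+\omega_k+\sum_{j\ge k}D_j\le C\Theta_k .$$
Hence $N_k$ converges to a unit vector $\nu(z_0)$, with $|N_k-\nu(z_0)|\le C\Theta_k$. ∎

The corresponding statement for $\Gamma_-$ follows by replacing $u$ with $-u$, exchanging $\lambda_\pm$, and replacing $(\ell_+,\ell_-)$ with $(-\ell_-,-\ell_+)$.

**Proposition 5.2.** *There is a universal $\delta_1>0$ with the following property. Suppose $R\le1$, $u$ solves (1.1) in $Q_{2R}$, and*
$$|u-h_{\lambda(0)}(x_n)|\le\delta_1R^2\ \text{ in }Q_{2R},\qquad\sum_{k\geq0}\omega(R\rho^k)\le\delta_1.$$
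*Then in $Q'_{R/8}\times(-R/8,R/8)$ the two phases are $\{x_n>g_+\}$ and $\{x_n<g_-\}$, where $|g_\pm|<R/8$. The functions $g_\pm$ are $\frac14$-Lipschitz with respect to $\|\cdot\|$. They satisfy (1.3), with a constant that depends also on a lower bound for $R$.*

*Proof.* The function $u$ has the sign of $x_n$ where $|x_n|\ge C\sqrt{\delta_1}R$. So every vertical segment of the cylinder meets $\Gamma_+$. Also, every $z_0\in\Gamma_+\cap Q_R$ has the admissible start $\ell^0_\pm=x_n$, $\varepsilon_0=C\sqrt{\delta_1}$.

By (5.3) and $|\nu(z_0)-e_n|\le C\delta$, we have $u>0$ on the vertical segment above $z_0$ and $u\le0$ below it. The segment contains no other point of $\Gamma_+$. This defines $g_+$.

Let $z_0,z\in\Gamma_+$ lie in the cylinder. Then $r=\|z-z_0\|<R/2$. Choosing $k$ with $r_{k+1}/2\le r<r_k/2$, we get from (5.3)
$$|\nu(z_0)\cdot(x-x_0)|\le C\Theta_kr.\tag{5.5}$$
Since $\Theta_k\le\delta$, this gives the Lipschitz bound.

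Whenever $r$ is comparable to $r_k$, we have $1/(k+1)\le C_R/\log(1/r)$. By concavity of $\omega$, we also have
$$\sum_{j\ge k/2}\omega_j\le\frac1T\int_0^{R\rho^{k/2-1}}\frac{\omega(s)}s\,ds\le C\int_0^{\sqrt r}\frac{\omega(s)}s\,ds.$$
So $\Theta_k\le C_R\Omega(r)$. Thus (5.5) gives differentiability in $x'$, with $\nabla'g_+=-\nu'/\nu_n$, and the first estimate in (1.3).

For the second estimate we may assume $r<R/4$. Choose $k$ with $r_{k+1}/4\le r<r_k/4$, and apply (5.3) at both $z_0$ and $z$. In the ball $\{t_0\}\times B_{r_k/4}(x_0)$, the positive phase agrees with each of two half-spaces, up to slabs of width $C\Theta_kr_k$. Their normals therefore satisfy $|\nu(z)-\nu(z_0)|\le C\Theta_k$.

The argument for $g_-$ is symmetric. ∎

**Proof of Theorem 1.** Choose $\epsilon\le\delta_1$ such that $\sum_k\omega(\epsilon\rho^k)\le\delta_1$. Let $\sigma_1$ be the constant given by Lemma 2.2. Put $r_0=\sigma_1/8$ and $\sigma=r_0/100$.

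After a rotation, Proposition 5.2 applies with some $R\in[\sigma_1,\epsilon]$. Since $u(0)=0$, we have $g_-(0)\le0\le g_+(0)$. Since both phases meet $Q_\sigma$, the Lipschitz bound gives $|g_\pm(0)|\le2\sigma$. Hence $|g_\pm|\le r_0/2$ on $Q'_{r_0}$. ∎

## 6. Proof of Theorem 2

Every branch point has an admissible start, by Lemma 2.2. The following argument applies to any admissible start at a branch point.

Lemma 3.1(iii) gives $|\gamma^k|\le CE_k\le C\delta$ for $k\le K$. By (5.2), $K=\infty$. Inserting $|\gamma^k|\le CE_k$ into (4.2) gives
$$\varepsilon_{k+1}\le\tfrac34\rho^\alpha\varepsilon_k+C(\omega_k+\beta_k^3).\tag{6.1}$$
Now $\omega_{k+1}=\rho^\alpha\omega_k$. Put $\phi_k=\varepsilon_k+M_1\omega_k$, with $M_1$ large and universal, and put $\vartheta=(1+\rho^\alpha)/2<1$. Then
$$\begin{aligned}\phi_{k+1}&\le\vartheta\phi_k+C\beta_k^3,\\ \nu_\pm^{k+1}&=\nu_\pm^k\mp\kappa_\pm T\beta_kb^k+O(\phi_k+\beta_k^3),\\ b^{k+1}&=(1-\kappa T\beta_k)\,b^k+O(\phi_k+\beta_k^3).\end{aligned}\tag{6.2}$$
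Recall that $\phi_k,\beta_k\le C\delta$.

**Case 1: $\beta_k^{5/2}\le\phi_k$ for every $k$.**

Here $\beta_k^3\le C\sqrt\delta\,\phi_k$. So $\phi_{k+1}\le\vartheta'\phi_k$ for a universal $\vartheta'<1$, and hence $\sum\beta_k\le C$. By (6.2),
$$\beta_k\le(1+C\beta_k)(\beta_{k+1}+C\phi_k).$$
Iterating this inequality and using $\beta_j\to0$, we obtain a universal $C_*$ with
$$\beta_k\le C_*\phi_k\quad\text{for all }k.\tag{6.3}$$
For small $\delta$, (6.1) now gives $\varepsilon_{k+1}\le\frac78\rho^\alpha\varepsilon_k+C\omega_k$. Consequently $\varepsilon_k$, $\beta_k$, $E_k$ and $|\gamma^k|$ are all $O(\rho^{\alpha k})$.

By (4.3), $\nu_\pm^k$ converge at the same rate to a common vector, which we take to be $e_n$. Thus $u^k=h_a(x_n)+O(\rho^{\alpha k})$ in $Q_1$. Proposition 5.2 gives graphs in this direction, and Lemma 3.1(ii) gives their bound in (P).

**Case 2: $\phi_m<\beta_m^{5/2}$ for some $m$.**

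Whenever $\phi_k<\beta_k^{5/2}$, (6.2) gives $\beta_{k+1}=\beta_k(1+O(\beta_k))$ and
$$\phi_{k+1}\le(\vartheta+C\beta_k^{1/2})\beta_k^{5/2}<\beta_{k+1}^{5/2}.$$
So the inequality persists for all $k\ge m$. For these $k$,
$$\frac1{\beta_{k+1}}=\frac1{\beta_k}+\kappa T+O(\beta_k^{1/2}),\qquad\frac{\phi_{k+1}}{\beta_{k+1}^3}\le\vartheta'\frac{\phi_k}{\beta_k^3}+C,$$
with a universal $\vartheta'<1$.

For the rest of this case, constants may also depend on $m$ and $\beta_m$, and $k\geq m+2$. We obtain
$$\beta_k\asymp k^{-1},\qquad\phi_k=O(k^{-3}),\qquad E_k+|\gamma^k|=O(k^{-2}).\tag{6.4}$$
Substituting these bounds in (6.2) gives
$$\frac1{\beta_{k+1}}-\frac1{\beta_k}=\kappa T+O(k^{-1}),\qquad e^{k+1}-e^k=O(k^{-2}).$$
It also shows that the increments of $\kappa_-\nu_+^k+\kappa_+\nu_-^k$ are $O(k^{-3})$.

Summing, we find unit vectors $\nu$ and $e$ such that
$$\beta_k=\frac1{\kappa Tk}+O\Big(\frac{\log k}{k^2}\Big),\quad e^k=e+O(k^{-1}),\quad\nu_\pm^k=\nu\pm\frac{\kappa_\pm}\kappa b^k+O(k^{-2}).\tag{6.5}$$
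They are orthogonal, because $e^k\perp\bar\nu^k$. Choose coordinates with $\nu=e_n$ and $e=-e_1$. In $Q_1$,
$$\ell_\pm^k=x_n\mp\frac{A_\pm}{kT}x_1+O\Big(\frac{\log k}{k^2}\Big).$$

Again Proposition 5.2 gives graphs in the direction $e_n$. By Lemma 3.1(ii), the positive and negative free boundaries of $u^k$ in $Q_{3/4}$ satisfy, respectively,
$$x_n=\frac{\max(A_+x_1,\,A_0x_1)}{kT},\qquad x_n=\frac{\min(-A_-x_1,\,A_0x_1)}{kT},$$
up to errors $O(k^{-2}\log k)$. We have $-A_-<A_0<A_+$, and $kT=\log(1/r)+O(1)$ when $r\asymp r_k$. This proves (L).

Since $A_\pm>0$, the alternatives (P) and (L) exclude each other. ∎

## 7. Proof of Theorem 3

**Lemma 7.1.** *Let $n\ge2$. Assume the hypotheses of Proposition 5.2 with $R=1$. Assume also those of Lemma 3.1, for a frame with*
$$|e+e_1|\le1/100,\qquad E+|\gamma|\le c\beta,$$
*where $c$ is small and universal. For each $\|(t,x'')\|<1/16$, the curve*
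$$x_1\mapsto\big(t,x_1,x'',g_+(t,x_1,x'')\big),\qquad|x_1|\le1/16,$$
*contains a branch point. If it contains only one, then $g_+>g_-$ to the right of that point, while $g_+=g_-$ and $\nabla u\ne0$ to its left.*

*Proof.* Let $O_1$ be the part of the curve where $g_+>g_-$, and let $O_2$ be the part where $\nabla u\ne0$. Both are relatively open. They are disjoint, since $u$ vanishes between the graphs and $\nabla u$ is continuous. The remaining points are exactly the branch points on the curve.

At the right endpoint, $\ell_--\ell_+\ge\beta/32$. By Lemma 3.1(ii), this point cannot lie in $\Gamma_+\cap\Gamma_-$, so it lies in $O_1$. At the left endpoint, $\ell_+-\ell_-\ge\beta/32$. By Lemma 3.1(iii), this point lies in $O_2$. Both assertions follow by connectedness. ∎

### Proof of (a)

Constants in this proof may depend on $u$.

*Nearby branch points are uniformly of type (L).* The iteration at $0$ falls in Case 2. Fix $m$ so large that
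$$\phi_m<\beta_m^{5/2},\qquad\varepsilon_m+\beta_m+|\gamma^m|+\sum_{j\ge m}\omega_j<\delta .$$
Take $\varepsilon$ slightly larger than $\varepsilon_m$, so that both inequalities remain true with $\varepsilon$ in place of $\varepsilon_m$.

By continuity of $u$ and $\lambda_\pm$, the triple $(r_m,\ell^m,\varepsilon)$ is an admissible start at every branch point $z$ near $0$. Restart the indexing there. Each such iteration is in Case 2 from index zero, with the same initial numbers. So $z$ is of type (L), and (6.4)–(6.5) hold uniformly in $z$. Denote the limiting vectors by $\nu(z)$ and $e(z)$.

*Comparison of two branch points.* Let $z,\tilde z$ be distinct branch points near $0$. Put $r=\|z-\tilde z\|$ and choose $k$ with $r_{k+1}/4\le r<r_k/4$. Let $\ell^k$ and $\tilde\ell^k$ be their frames, and put $y=(\tilde x-x)/r_k$.

Lemma 3.1(iii) gives $|\ell^k(0)|+|\ell^k(y)|\le Ck^{-2}$. Hence $|\nu^k_\pm\cdot y|\le Ck^{-2}$. Since $\beta_k\asymp1/k$, (6.5) yields
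$$|\nu(z)\cdot(\tilde x-x)|+|e(z)\cdot(\tilde x-x)|\le\frac{Cr}{\log(1/r)}.\tag{7.1}$$

Both frames approximate the same solution, and $|\lambda_\pm(z)-\lambda_\pm(\tilde z)|\le\omega_k$. Therefore
$$F(\ell^k)=F\big(\tilde\ell^k(\cdot-y)\big)+O(k^{-2})\quad\text{in }B_{3/4}.$$
On $B_{1/8}(\pm e_n/2)$, all four affine functions have sign $\pm$ and are bounded away from zero. So (3.2) gives $\ell_\pm^k=\tilde\ell_\pm^k(\cdot-y)+O(k^{-2})$ on that ball. It follows that $\nu_\pm^k-\tilde\nu^k_\pm=O(k^{-2})$. By (6.5),
$$|\nu(z)-\nu(\tilde z)|+|e(z)-e(\tilde z)|\le\frac C{\log(1/r)}.\tag{7.2}$$

*The graph.* By (7.2), $(\nu(z),e(z))$ is close to $(e_n,-e_1)$. So (7.1) can be solved for the first and last coordinates:
$$(\tilde x_1-x_1,\ \tilde x_n-x_n)=\mathsf M(z)(\tilde x''-x'')+O\Big(\frac r{\log(1/r)}\Big).$$
The matrix $\mathsf M(z)$ is a smooth function of $\nu(z)$ and $e(z)$, so it has the modulus in (7.2). In a small neighborhood of $0$, this implies $r\le C\|(\tilde t-t,\tilde x''-x'')\|$. Thus the branch set projects injectively to the variables $(t,x'')$.

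For large $k$, Lemma 7.1 applies to the rescaling $u^k$ at $0$, by (6.4) and (6.5). It shows that the projection covers a neighborhood of $0$. The branch set is therefore a graph, and the last display and (7.2) show that it is $C^{1,\log}$. The final assertion of Lemma 7.1 describes its two sides. ∎

### Proof of (b)

Choose $\Lambda$ with $a_\pm\in(\Lambda^{-1},\Lambda)$. For small $\beta>0$, take the frame
$$\ell_\pm=\sqrt{1-\beta^2/4}\;x_n\mp\tfrac\beta2x_1,$$
and put $U=F_a(\ell)$. Let $u_*$ minimize
$$\int_{B_2}\Big(\tfrac12|\nabla v|^2+a_+v^++a_-v^-\Big)\,dx$$
among functions equal to $U$ on $\partial B_2$. Then $\Delta u_*=f_a(u_*)$. The function $f_a$ is nondecreasing and $|\Delta U-f_a(U)|\le C\beta^2$. So the maximum principle gives $|u_*-U|\le C\beta^2$.

Put $\epsilon=\beta^2$, and let $u$ be any solution as in the statement. In $Q_2$ we have $|u-U|\le C\beta^2$ and $|U-h_a(x_n)|\le C\beta$. For small $\beta$, Lemma 7.1 applies with $E=C\beta^2$. It gives a branch point $z_0\in Q_{1/4}$, and Lemma 3.1(iii) gives $|\ell(x_0)|\le C\beta^2$.

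Hence
$$R=1,\qquad\ell^0=\ell(x_0+\cdot),\qquad\varepsilon_0=C\beta^2$$
is an admissible start at $z_0$, with $\beta_0=\beta$ and $\phi_0\le C\beta^2$. For small $\beta$ this violates (6.3). The iteration therefore falls in Case 2, and $z_0$ is of type (L). ∎
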